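\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qd}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{On the Optimal Key Entropy of One-Message Authentication with Quantum Tags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much secrecy is needed to authenticate an $L$-bit classical message in one transmission when the tag may be a quantum state. With classical tags, a uniform key needs about $\log L$ bits, and a weak $n$-bit key needs min-entropy above $n/2$. Quantum tags remove both requirements. For forgery probability $\epsilon$, min-entropy $2\log(1/\epsilon)+O(1)$ suffices for every $L$, every $n$ and every key distribution, even given classical side information. The tag has $\log(n+L)+O(\log(1/\epsilon))$ qubits. We show that the entropy is optimal up to the additive constant and that logarithmic tags are necessary. This scheme is obtained by a probabilistic construction. For uniform keys we also give an explicit scheme with $O(\log(1/\epsilon))$ key bits. Finally, we obtain one-message privacy amplification against an active attacker at every entropy rate, which is impossible with classical communication.
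\end{abstract}

\section{Introduction}
A message authentication code lets Alice attach a tag to a message, so that Bob, who shares a secret key with her, can detect a forgery \cite{GMS74}. The attacker Oscar may replace a message that Alice has sent (a {\em substitution attack}) or send one on his own (an {\em impersonation attack}). We place no limit on his computing power. The resource to be minimized is then the entropy of the key.

Let the message have $L$ bits and let $\epsilon$ bound Oscar's success probability. A classical code faces three restrictions.
\begin{enumerate}
\item The key needs $2\log(1/\epsilon)$ bits. This is the square-root bound of \cite{GMS74}.
\item The key needs about $\log L$ bits, even for constant $\epsilon$ \cite{GN93}.
\item If all that is known about an $n$-bit key is that its min-entropy is at least $k$, then $k$ must exceed $n/2$ \cite{DS02,DW09}.
\end{enumerate}
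The known ways around the last two restrictions use interaction. It has been asked since at least 2001 whether quantum communication can reduce the key instead \cite{CS01,AMO08,NF20}. We answer this question for one-message schemes with a classical key: the first restriction remains, and the other two disappear.

Our starting point is Jiang's round lower bound for keyless authentication \cite{Jiang}. He assigns to each source state a finite description of the continuations that it permits. We call such a description a {\em profile}. If two source states share a profile, Oscar can translate an execution for one into an execution for the other. The number of profiles does not depend on the length of the unauthenticated messages, so long messages do not help.

This last property fails for quantum tags. With a fixed number of keys, the number of mutually untranslatable profiles grows exponentially with the dimension of the tag. We build our schemes by giving each message such a profile, and we prove lower bounds by counting profiles.

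\subsection{Related works}
Wegman and Carter \cite{WC81} constructed codes whose key grows logarithmically with $L$. Gemmell and Naor \cite{GN93} showed that this growth is necessary for one message, and proposed iterated hashing to avoid it. Naor, Segev and Smith \cite{NSS08} reached the optimal $2\log(1/\epsilon)+O(1)$ key bits in $\log^*L+O(1)$ rounds. Jiang \cite{Jiang} used iterated hashing in a noisy keyless model and proved that about $\log^*L$ rounds are needed there.

Authentication and privacy amplification from a weak key were studied by Maurer and Wolf \cite{MW97}. One classical message suffices above entropy rate $1/2$ \cite{DKRS06}, and does not suffice below it \cite{DS02,DW09}. Dodis and Wichs \cite{DW09} showed by the probabilistic method that two messages suffice at low rates. Li \cite{Li23} gave explicit two-message protocols with asymptotically optimal entropy loss.

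Quantum schemes for classical messages were proposed in \cite{CS01,AMO08}. Nikolopoulos and Fischlin \cite{NF20} asked whether quantum resources give any advantage over unconditionally secure classical codes. They found none for the class of prepare-and-measure schemes that they analyzed, and turned to an interactive entanglement-assisted scheme. Authenticating a {\em quantum} message is a different problem, which needs a key of linear length \cite{BCGST02}. To our knowledge, no earlier one-message scheme avoids the second or the third restriction.

Several of our tools are borrowed. Logarithmic quantum fingerprints are due to Buhrman et al.\ \cite{BCWW01}, and mixed-state fingerprints were used by Gavinsky and Ito \cite{GI13}. The existence of arbitrarily many matrix tuples with pairwise small tensor norm is a phenomenon from operator space theory, due to Junge and Pisier \cite{JP95} and quantified by Pisier \cite{Pis14}. Our moment estimate follows \cite{HT99,Buc01}. In distributed coloring, Flin, Li and Suomela \cite{FLS26} recently showed that another classical $\log^*$ barrier fails for quantum communication.

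\subsection{Contribution}
Our main result (Theorem \ref{thm:main}) is a perfectly correct one-message scheme that is secure for all keys of min-entropy $2\log(1/\epsilon)+O(1)$. The constant depends neither on the message length $L$ nor on the key length $n$. Alice and Bob share no entanglement. Theorem \ref{thm:sqrt} shows that $2\log(1/\epsilon)$ is necessary, so the optimal entropy is settled up to an additive constant.

The tag has $\log(n+L)+O(\log(1/\epsilon))$ qubits. Theorem \ref{thm:prof} shows that a logarithmic length is necessary, and that pure-state tags cannot make the key independent of $L$.

The scheme is specified by a public string of polynomial length in $n,L,1/\epsilon$. Almost every string works for all key distributions at once, but we do not exhibit one. For uniform keys, Theorem \ref{thm:expl} gives a fully explicit scheme with $O(\log(1/\epsilon))$ key bits.

Theorem \ref{thm:pa} applies the main result to privacy amplification. One message extracts all but $O(\log(n/\epsilon))$ bits of the entropy, in the presence of an active attacker. As in \cite{DW09}, Oscar's prior information about a weak key is classical. His attack may be an arbitrary quantum operation.

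\section{Preliminaries}
\noindent{\bf Notation.}
\begin{itemize}
\item Logarithms have base 2, and $[h]=\{1,\dots,h\}$.
\item $\|A\|$, $\|A\|_F$ and $\|A\|_1$ are the operator, Frobenius and trace norms. $\bar A$ is the entrywise conjugate of $A$.
\item $A\preceq B$ means that $B-A$ is positive semidefinite.
\item The distance between states $\rho,\rho'$ is $\frac12\|\rho-\rho'\|_1$.
\item A {\em random sign matrix} has independent uniform $\pm1$ entries.
\item For classical random variables $W,E$, the guessing probability is $\gamma(W|E)=\E_e\max_wP(W=w|E=e)$. The pair $(W,E)$ is an {\em $(n,k)$-source} if $W\in\{0,1\}^n$ and $\gamma(W|E)\le2^{-k}$. We take $k\le n$ to be an integer.
\end{itemize}

\subsection{Quantum operations}
An {\em instrument} is a family of completely positive maps, indexed by classical outcomes, whose sum preserves the trace. The next lemma is a standard use of the Choi matrix. It bounds the effect of any operation that Oscar places between Alice's preparation and Bob's measurement.

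\begin{lemma}\label{le:choi}
Let $\Lambda$ be a completely positive map from operators on $\mathbb C^N$ to operators on $\mathbb C^N\otimes{\cal O}$. Define a linear map $\Gamma$ by
$$\Gamma(A\otimes B)=\Tr_{\mathbb C^N}\big[(B\otimes I)\Lambda(A^T)\big].$$
Then $\|\Gamma(M)\|_1\le\|M\|\,\Tr\Lambda(I)$ for every Hermitian $M$.
\end{lemma}
\pf Let $J=\sum_{i,j}|i\rangle\langle j|\otimes\Lambda(|i\rangle\langle j|)$. Then $J\succeq0$ and $\Tr J=\Tr\Lambda(I)$. Moreover, $\Gamma(M)$ is the partial trace of $(M\otimes I)J$ over the first two factors. Hence $\Gamma$ is a positive map. Splitting $M$ into its positive and negative parts gives $\|\Gamma(M)\|_1\le\Tr\,\Gamma(|M|)\le\|M\|\Tr J$. \qd

\subsection{Random matrices}
We use two known facts, from \cite[Theorem II.13]{DS01} and \cite[Theorem 5.39]{Ver12} respectively.

\begin{lemma}\label{le:known}
(a) An $r\times r$ matrix $G$ of independent standard real Gaussians satisfies $P(\|G\|>2\sqrt r+x)\le e^{-x^2/2}$ for $x\ge0$.

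(b) There is an absolute constant $c_1$ such that, for $N\ge r$, the least singular value of an $N\times r$ random sign matrix is at least $\sqrt N-c_1\sqrt r$, except with probability $2\cdot4^{-r}$.
\end{lemma}

The following estimate is in essence from \cite{HT99,Buc01}. We include the proof because we need its exact form. The dimension $D$ enters only the failure probability, and not the norm bound.

\begin{lemma}\label{le:mom}
Let $a_1,\dots,a_h$ be real matrices of the same shape with $D$ columns. Suppose that $\|\sum a_j^Ta_j\|\le\sigma^2$ and $\|\sum a_ja_j^T\|\le\sigma^2$. Let $G_1,\dots,G_h$ be independent $r\times r$ random sign matrices and $X=\sum_ja_j\otimes G_j$. Then
$$P(\|X\|>9\sigma\sqrt r)\le Dr4^{-r}.$$
\end{lemma}
\pf First let the $G_j$ be Gaussian, and let $G$ denote one such matrix. By Wick's formula,
$$\E\,\Tr(X^TX)^r=\sum_\nu c(\nu)\,\Tr A_\nu .$$
Here $\nu$ ranges over the pairings of $[2r]$, and
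$$A_\nu=\sum a_{j_1}^Ta_{j_2}\cdots a_{j_{2r-1}}^Ta_{j_{2r}}$$
is the sum over the sequences $j_1,\dots,j_{2r}$ that are constant on each pair of $\nu$. The numbers $c(\nu)\ge0$ count choices of matrix entries and do not depend on the $a_j$. Taking $h=1$ and $a_1=1$ shows that $\sum_\nu c(\nu)=\E\,\Tr(G^TG)^r$.

We claim that $\|A_\nu\|\le\sigma^{2r}$. Read the product from right to left, and write $b_j$ for $a_j$ or $a_j^T$ according to the position. At the first position of a pair, apply $\sum_jb_j\otimes|j\rangle$, which creates a new register. At the second position, apply $\sum_jb_j\otimes\langle j|$ to that register. These $2r$ operators compose to $A_\nu$, and each has norm at most $\sigma$. The claim follows.

By Lemma \ref{le:known}(a), the $2r$-th moment of $\max\{0,\|G\|-2\sqrt r\}$ is at most $2^rr!\le(2r)^r$. Minkowski's inequality now gives
$$\E\,\Tr(X^TX)^r\le Dr\big((2+\sqrt2)\sigma\sqrt r\big)^{2r}.$$

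A Gaussian has conditional expectation $\pm\sqrt{2/\pi}$ given its sign, and $\Tr(X^TX)^r$ is convex in the entries. By Jensen's inequality, passing to sign matrices costs a factor of at most $(\pi/2)^r$. Since $(2+\sqrt2)\sqrt{\pi/2}<4.5$, Markov's inequality completes the proof. \qd

\begin{lemma}\label{le:tensor}
Let $Q_1,\dots,Q_h$ be orthogonal projections on $\mathbb R^D$. Let $G_1,\dots,G_h$ be independent $qr\times r$ random sign matrices. Except with probability $hDr4^{-r}$,
$$\Big\|\sum_jQ_j\otimes G_jG_j^T\Big\|\le81\,r\max\Big\{q,\Big\|\sum_jQ_j\Big\|\Big\}.$$
\end{lemma}
\pf Cut $G_j$ into square blocks $G_{j,i}$, $i\in[q]$. Let $a_{j,i}=Q_j\otimes|i\rangle\langle j|$, which has $hD$ columns, and let $X=\sum_{j,i}a_{j,i}\otimes G_{j,i}$. Then $XX^T=\sum_jQ_j\otimes G_jG_j^T$. Also,
\begin{align*}
\textstyle\sum_{j,i} a_{j,i}a_{j,i}^T&=\textstyle(\sum_jQ_j)\otimes I_q,\\
\textstyle\sum_{j,i} a_{j,i}^Ta_{j,i}&=\textstyle q\sum_jQ_j\otimes|j\rangle\langle j| .
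\end{align*}
The second operator has norm at most $q$. Apply Lemma \ref{le:mom}. \qd

\section{Authentication Model}
This section describes a one-message scheme and the attacks on it.

\subsubsection{Communication model}
Alice and Bob share a key $w\in\{0,1\}^n$. To authenticate $m\in\{0,1\}^L$, where $L\ge1$, Alice sends $m$ together with a {\em tag}, which is a state $\rho_{m,w}$ on $\mathbb C^N$. The tag length is $t=\log N$ qubits. When Bob receives $m'$ and a state $\rho'$, he accepts with probability $\Tr(V_{m',w}\rho')$, where $0\preceq V_{m',w}\preceq I$. All the operators $\rho_{m,w}$ and $V_{m,w}$ are public.

The scheme has {\em correctness error} $\delta$ if $\Tr(V_{m,w}\rho_{m,w})\ge1-\delta$ for all $m,w$. It is {\em classical} if all its operators are diagonal.

\subsubsection{Security model}
The key is drawn from a source $(W,E)$, and Oscar sees $E$. He has two attacks.
\begin{itemize}
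\item {\em Substitution.} He chooses $m$ and receives $\rho_{m,W}$. He applies any instrument to it, and delivers the classical outcome $m'$ and the output state to Bob. He succeeds if $m'\ne m$ and Bob accepts.
\item {\em Impersonation.} He delivers a message and a state without receiving a tag. He succeeds if Bob accepts.
\end{itemize}
In particular, the forged message may depend on a measurement of the tag.

\begin{definition}
A scheme is {\em $(n,k,\epsilon)$-secure} if, for every $(n,k)$-source, both attacks succeed with probability at most $\epsilon$.
\end{definition}

The source may depend on the description of the scheme. The case $k=n$ is that of a uniform secret key.

\section{Our Authentication Scheme}
The idea is as follows. We assign an $r$-dimensional subspace of $\mathbb C^{qr}$ to each pair $(m,w)$. The tag is a random vector of this subspace, and Bob tests membership. The profile of $m$ is the list of its subspaces, one for each key.

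Each subspace occupies a $1/q$ fraction of the space, so a tag reveals little about the key. Oscar can still try to map the subspaces of $m$ to the corresponding subspaces of $m'$ without learning the key. We bound this attack by the norm of a sum of tensor products, and show that the norm is small for all $m\ne m'$ and all sets of $q^2$ keys. Longer messages and keys are paid for by a larger $r$, while $q$ stays fixed.

\subsection{The construction}
A {\em subspace scheme} is given by projections $P_{m,w}$ of rank $r$ on $\mathbb C^N$. It has $\rho_{m,w}=P_{m,w}/r$ and $V_{m,w}=P_{m,w}$, so its correctness error is zero.

Given $n,L$ and $0<\epsilon<1$, let $q$ be the least power of two that is at least $\max\{2^{18}/\epsilon,4c_1^2\}$. Let $r$ be the least power of two that is at least $4(nq^2+L)$, and let $N=qr$. The scheme {\tt SpanAuth} is as follows.
\begin{enumerate}
\item[0.] The public string is a polynomial of degree less than $2q^2$ over $GF(2^{Nr})$. Regard the pairs $(m,w)$ as distinct field elements. Read the value of the polynomial at $(m,w)$ as an $N\times r$ matrix $G_{m,w}$ with entries $\pm1$. Let $P_{m,w}$ be the projection onto its column space.
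\item[1.] Alice sends $m$ and a uniformly chosen vector from an orthonormal basis of this space.
\item[2.] Bob, on receiving $m'$, measures $\{P_{m',w},I-P_{m',w}\}$ and accepts on the first outcome.
\end{enumerate}
All the matrices have polynomial size. Hence both parties use $\mathrm{poly}(n,L,1/\epsilon)$ classical steps and one- and two-qubit gates.

\subsection{Security analysis}
We first reduce the security of any subspace scheme to a norm bound.

\begin{lemma}\label{le:red}
Suppose that the key of a subspace scheme has distribution $\mu$ given Oscar's information. Then both attacks succeed with probability at most
$$\frac Nr\max_{m\ne m'}\Big\|\sum_w\mu(w)\,\bar P_{m,w}\otimes P_{m',w}\Big\|.$$
\end{lemma}
\pf Fix $m$ and an instrument $\{\Lambda_{m'}\}$. Let $\Gamma_{m'}$ be the map of Lemma \ref{le:choi} for $\Lambda_{m'}$, with ${\cal O}$ trivial. Since $P^T=\bar P$ for a projection $P$, the success probability is
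$$\frac1r\sum_{m'\ne m}\Gamma_{m'}\Big(\sum_w\mu(w)\,\bar P_{m,w}\otimes P_{m',w}\Big).$$
The bound follows from Lemma \ref{le:choi} and $\sum_{m'}\Tr\Lambda_{m'}(I)=N$. An impersonation with message $m'$ is a substitution that requests some $m\ne m'$ and discards the tag. \qd

\begin{lemma}\label{le:good}
All but a $2^{-r}$ fraction of the public strings have the following property. Every $P_{m,w}$ has rank $r$, and
\begin{equation}\label{eq:good}
\Big\|\sum_{w\in T}P_{m,w}\otimes P_{m',w}\Big\|\le2^{17}
\end{equation}
for all $m\ne m'$ and all sets $T$ of at most $q^2$ keys.
\end{lemma}
\pf For a random polynomial, any $2q^2$ of the matrices $G_{m,w}$ are independent random sign matrices. We impose three families of conditions, in which $1\le|T|\le q^2$.

(i) For each $(m,w)$, the least singular value of $G_{m,w}$ is at least $\sqrt N/2$. As $q\ge4c_1^2$, Lemma \ref{le:known}(b) bounds the failure probability by $2\cdot4^{-r}$.

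(ii) For each $(m,T)$,
$$\Big\|\sum_{w\in T}G_{m,w}G_{m,w}^T\Big\|\le81rq^2 .$$
By Lemma \ref{le:tensor} with $D=1$ and $Q_j=1$, this fails with probability at most $q^2r4^{-r}$.

(iii) For each $(m,m',T)$ with $m\ne m'$,
\begin{multline*}
\Big\|\sum_{w\in T}P_{m,w}\otimes G_{m',w}G_{m',w}^T\Big\|\\
\le81r\max\Big\{q,\Big\|\sum_{w\in T}P_{m,w}\Big\|\Big\}.
\end{multline*}
Condition on the matrices $G_{m,w}$, $w\in T$. The matrices $G_{m',w}$, $w\in T$, are independent of them. So Lemma \ref{le:tensor} bounds the failure probability by $q^2Nr4^{-r}$.

Each family has at most $2^{2L+nq^2}\le2^{r/2}$ members. Each member fails with probability at most $r^44^{-r}$, because $q^2\le r$. As $r\ge2^{36}$, the total failure probability is at most $3r^42^{-3r/2}\le2^{-r}$.

Suppose that all conditions hold. By (i), $P_{m,w}$ has rank $r$ and $P_{m,w}\preceq\frac4NG_{m,w}G_{m,w}^T$. Then (ii) gives $\|\sum_{w\in T}P_{m,w}\|\le324q$. By (iii), the left side of (\ref{eq:good}) is at most $\frac4N\cdot81r\cdot324q=324^2<2^{17}$. \qd

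\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. For all $n,L,\epsilon$ and every public string as in Lemma \ref{le:good}, {\tt SpanAuth} has correctness error zero and is $(n,k,\epsilon)$-secure for every
$$k\ge2\log(1/\epsilon)+c .$$
Its tag has at most $\log(n+L)+3\log(1/\epsilon)+c$ qubits.
\end{theorem}
\pf We have $q=O(1/\epsilon)$ and $N\le8q^3(n+L)$, which gives the tag length. We may also choose $c$ so that $2^{-k}\le q^{-2}$.

Fix $E=e$, and let $\mu$ be the conditional distribution of the key. Put $\gamma_e=\max_w\mu(w)$ and $\theta=\max\{\gamma_e,q^{-2}\}$. The vector $\mu/\theta$ has entries in $[0,1]$ and sum at most $q^2$. So it is a convex combination of indicator vectors of sets with at most $q^2$ elements. The projections are real, and (\ref{eq:good}) yields
$$\Big\|\sum_w\mu(w)\,\bar P_{m,w}\otimes P_{m',w}\Big\|\le2^{17}\theta\le2^{17}(\gamma_e+q^{-2})$$
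for all $m\ne m'$. Apply Lemma \ref{le:red} and average over $e$. Oscar succeeds with probability at most
$$2^{17}q\,(2^{-k}+q^{-2})\le2^{18}/q\le\epsilon .$$
\qd

The assumption that $E$ is classical cannot be dropped for this scheme. A copy of a tag multiplies the guessing probability by at most $q$, since $\rho_{m,w}\preceq(q/N)I$, and yet it can be replayed.

\section{An Explicit Scheme for Uniform Keys}
This section removes the public string when the key is uniform. The idea is as follows. Hashing replaces a message by an index and a hash value. The index has about $\log L$ bits, and the interactive protocols of \cite{NSS08,Jiang} spend their further rounds on authenticating it. We instead apply the hash for all indices at once, as a diagonal unitary $F_m$. We place $F_m$ between two steps of a constant-degree quantum expander, in the manner of the zig-zag product \cite{RVW02}. The key only selects these steps, so its length does not depend on $L$.

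Let $\Phi$ be the projection onto $D^{-1/2}\sum_j|j\rangle|j\rangle$. Gross and Eisert \cite{GE08} construct, for every odd $D$, eight explicit unitaries on $\mathbb C^D$ such that the average of $\bar U\otimes U$ is within $\lambda_0$ of $\Phi$ in operator norm. Here $\lambda_0<1$ is an absolute constant. Take all products of a suitable constant length. This gives unitaries $U_1,\dots,U_d$, with $d$ a constant power of two, such that
\begin{equation}\label{eq:exp}
{\cal E}:=\E_a\,\bar U_a\otimes U_a\quad\mbox{satisfies}\quad\|{\cal E}-\Phi\|\le1/8 .
\end{equation}

Let $p$ be a prime in $[8L,16L]$, $D=p^2$ and $\omega=e^{2\pi i/p}$. Regard the bits of $m$ as the coefficients of a polynomial $m(x)$ over $\mathbb F_p$ of degree less than $L$. Let $F_m$ be diagonal with entries $\omega^{y\,m(x)}$ for $(x,y)\in\mathbb F_p^2$. For a key $w=(a,a',b)\in[d]^2\times\mathbb Z_4$, define
$$Y_{m,w}=i^bU_aF_mU_{a'},\qquad P_{m,w}=\frac12\begin{pmatrix}I&Y_{m,w}^\dagger\\Y_{m,w}&I\end{pmatrix}.$$
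This is a projection of rank $D$ on $\mathbb C^{2D}$. The scheme runs $u=\lceil\log(1/\epsilon)/\log(4/3)\rceil$ copies with independent keys. Bob accepts if all copies accept.

\begin{theorem}\label{thm:expl}
For $L\ge2$ and $\epsilon\le1/2$, this scheme is perfectly correct and has forgery probability at most $\epsilon$. It uses $O(\log(1/\epsilon))$ uniform key bits and $O(\log L\cdot\log(1/\epsilon))$ qubits, and runs in time $\mathrm{poly}(L,\log(1/\epsilon))$.
\end{theorem}
\pf The costs are immediate. Fix $m\ne m'$ and put $F=\bar F_m\otimes F_{m'}$. Then $\Phi F\Phi=\beta\Phi$, where $\beta$ is the fraction of $x\in\mathbb F_p$ with $m(x)=m'(x)$. So $\beta\le1/8$. Let
$$A=\E_w\,\bar Y_{m,w}\otimes Y_{m',w}={\cal E}F{\cal E}.$$
By (\ref{eq:exp}), $\|A\|\le\frac18+\frac28+\frac1{64}<\frac12$.

Expand $\bar P_{m,w}\otimes P_{m',w}$ and average over $b$. Every term with a factor $i^{\pm b}$ or $i^{\pm2b}$ vanishes. After reordering the tensor factors, we are left with
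\begin{multline*}
\E_w\,\bar P_{m,w}\otimes P_{m',w}\\
=\tfrac14\big(I+|11\rangle\langle00|\otimes A+|00\rangle\langle11|\otimes A^\dagger\big).
\end{multline*}
Its norm is at most $(1+\|A\|)/4\le3/8$.

The $u$ copies form a subspace scheme with $N/r=2^u$. The operator in Lemma \ref{le:red} is the $u$-th tensor power of the one above. The forgery probability is therefore at most $2^u(3/8)^u\le\epsilon$. \qd

\section{Lower Bound on the Tag Length}
We now count profiles, following the strategy of \cite{Jiang}. For classical tags the count depends only on the number of keys, which recovers the known $\log L$ bound \cite{GN93}. For quantum tags it also depends on the dimension of the tag. Exchanging the roles of messages and keys gives a bound for weak keys.

We use the volume bound that any subset of a ball of radius $R$ in a $d$-dimensional real normed space has an $\eta$-net of size at most $(1+2R/\eta)^d$.

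\begin{theorem}\label{thm:prof}
Consider an $(n,k,\epsilon)$-secure scheme for $L$-bit messages with $t$-qubit tags and correctness error $\delta$, where $\epsilon,\delta\le1/4$.
\begin{itemize}
\item[(a)] If the scheme is classical, then $k\ge\log L-2$.
\item[(b)] In general, $2t+k\ge\log L-2$.
\item[(c)] If all tags are pure states, then $3k\ge\log L-2$.
\item[(d)] If $k<n$, then $t\ge\log(n-k)-4$.
\end{itemize}
\end{theorem}
\pf For (a)--(c), let the key be uniform on a fixed set $T$ of size $2^k$. In each part, we show that a violation gives an attack with success probability at least $1-\delta-1/4>\epsilon$.

(a) Let $v_{m,\tau}(w)$ be the probability that Bob accepts $m$ with tag $\tau$ under key $w$. The profile of $(m,\tau)$ is $(\lfloor4v_{m,\tau}(w)\rfloor)_{w\in T}$. There are at most $5^{2^k}$ profiles. If $2^L$ is larger, then some message $m$ has no profile that occurs for $m$ alone. Oscar requests this $m$. On seeing $\tau$, he substitutes a pair $(m',\tau')$ with $m'\ne m$ and the same profile. Hence $L\le2^k\log5<2^{k+2}$.

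(b) The operators $0\preceq V\preceq I$ lie in a ball of radius $1/2$ in a real space of dimension $4^t$. Fix a $1/8$-net for them of size at most $9^{4^t}$. The profile of $m$ lists a nearest net point to $V_{m,w}$ for each $w\in T$. If $m\ne m'$ share a profile, then $\|V_{m,w}-V_{m',w}\|\le1/4$ for all $w\in T$. Oscar then changes $m$ to $m'$ and forwards the tag. Hence $L\le2^k4^t\log9<2^{k+2t+2}$.

(c) By (b) we may assume $t\ge k$. For each $m$, the tags for $w\in T$ lie in a subspace of dimension $2^k$. Identify it with $\mathbb C^{2^k}$, compress the operators $V_{m,w}$ to it, and define profiles as in (b). If $m\ne m'$ share a profile, Oscar applies a unitary that carries the first subspace to the second according to these identifications. So the count in (b) applies with $t$ replaced by $k$.

(d) Fix $m$ and a $1/8$-net of the unit sphere of $\mathbb C^{2^t}$, of size at most $17^{2^{t+1}}$. For each key $w$, some unit vector is accepted by $V_{m,w}$ with probability at least $1-\delta$. The profile of $w$ is a nearest net point to this vector. It is accepted with probability at least $1-\delta-1/4$. If $2^{n-k}\ge17^{2^{t+1}}$, then $2^k$ keys share a profile. Oscar can then impersonate Alice when the key is uniform on these keys. Hence $n-k<2^{t+1}\log17<2^{t+4}$. \qd

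For constant $\epsilon$ and $k$, the tag length in Theorem \ref{thm:main} is thus optimal up to a factor of two and an additive constant. If also $L=O(n)$, it is optimal up to an additive constant.

\section{Lower Bound on the Success Probability}
We next show that the square-root bound of \cite{GMS74} holds for quantum tags. The idea is that security against impersonation makes Bob's tests, suitably rescaled, into a single measurement. Oscar uses this measurement to guess the key from a tag.

\begin{theorem}\label{thm:sqrt}
Every $(n,k,\epsilon)$-secure scheme with correctness error $\delta<1$ satisfies $\epsilon\ge(1-\delta)2^{-k/2}$. In particular, a perfectly correct scheme needs $k\ge2\log(1/\epsilon)$.
\end{theorem}
\pf Let the key be uniform on a set $T$ of size $2^k$, and fix $m\ne m'$. Oscar can impersonate Alice with a top eigenvector of $2^{-k}\sum_{w\in T}V_{m,w}$. So this operator has norm at most $\epsilon$. The operators $V_{m,w}/(2^k\epsilon)$, $w\in T$, can therefore be completed to a measurement.

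Oscar requests $m$ and applies this measurement to the tag. He obtains the true key with probability at least $(1-\delta)/(2^k\epsilon)$. On outcome $w$, he sends $m'$ and $\rho_{m',w}$. Thus $\epsilon\ge(1-\delta)^2/(2^k\epsilon)$. \qd

\section{Privacy Amplification with One Message}
In this section Alice and Bob turn a weak secret into a nearly uniform one. Alice sends one message and outputs $R\in\{0,1\}^\ell$. Bob outputs a string or rejects. We call the protocol {\em $\epsilon$-secure} if the following hold for every $(n,k)$-source.
\begin{itemize}
\item {\em Correctness.} Without an attack, Bob outputs $R$.
\item {\em Robustness.} Bob outputs a string other than $R$ with probability at most $\epsilon$, even if Oscar is given $R$ before he acts.
\item {\em Secrecy.} Consider any attack in which Oscar is not given $R$. Let his view consist of $E$, his final state, and Bob's decision to accept or reject. The joint state of $R$ and this view is within distance $\epsilon$ of a uniform string independent of the view.
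\end{itemize}
With one classical message, this is impossible below entropy rate $1/2$ \cite{DW09}.

Our idea is to authenticate the seed of an extractor with {\tt SpanAuth}. The leftover hash lemma does not apply directly, because the tag and Bob's decision both depend on the seed. We therefore choose the extractor after the projections and repeat the collision argument with operator weights.

Let $\epsilon'=\epsilon/3$ and $L=5n+1$. Fix {\tt SpanAuth} with these parameters and a public string as in Lemma \ref{le:good}. Let $f:\{0,1\}^L\times\{0,1\}^n\to\{0,1\}^\ell$ be drawn from a $4$-wise independent family and added to the public string. Alice picks a uniform seed $s$, outputs $R=f(s,w)$, and sends $s$ with its tag. If Bob accepts a seed $s'$, he outputs $f(s',w)$.

\begin{theorem}\label{thm:pa}
There is an absolute constant $c'$ such that, whenever
$$1\le\ell\le k-2\log n-10\log(1/\epsilon)-c',$$
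this protocol is $\epsilon$-secure for all but a $2^{-n}$ fraction of the choices of $f$. It sends $5n+1$ bits and $O(\log(n/\epsilon))$ qubits, and runs in time $\mathrm{poly}(n,1/\epsilon)$.
\end{theorem}
\pf Correctness and the costs follow from Theorem \ref{thm:main}.

{\em Robustness.} The guessing probability of $W$ given $(E,s,R)$ is at most $2^{\ell-k}$. By Theorem \ref{thm:main}, Bob accepts a seed $s'\ne s$ with probability at most $\epsilon'$. If he accepts $s$, he outputs $R$.

{\em Choice of $f$.} Put $\Pi^1_{s,w}=P_{s,w}\otimes I$ and $\Pi^2_{s,w}=P_{s,w}\otimes P_{s,w}$. For $j\in\{1,2\}$, define
$$Z^j_s(w,w')=\big(1[f(s,w)=f(s,w')]-2^{-\ell}\big)\Tr(\Pi^j_{s,w}\Pi^j_{s,w'}).$$
We have $|Z^j_s(w,w')|\le N^2$. For fixed $j$ and $w\ne w'$, these variables have mean zero over the choice of $f$ and are pairwise independent as $s$ varies. By Chebyshev's inequality, the bound
\begin{equation}\label{eq:pair}
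|\E_sZ^j_s(w,w')|\le N^22^{-n}
\end{equation}
fails with probability at most $2^{2n-L}$. So it holds for both $j$ and all $w\ne w'$, except with probability $2^{4n+1-L}=2^{-n}$. Fix such an $f$.

{\em Secrecy.} Modify the experiment so that Bob always rejects when $s'\ne s$. By robustness, this changes the joint state, and hence also the view, by at most $\epsilon'$ in distance. It suffices to prove secrecy with error $\epsilon'$ in the modified experiment.

Fix $E=e$. Let $\mu$ be the conditional distribution of the key and $\gamma_e=\max_w\mu(w)$, so that $\gamma_e\ge2^{-n}$. For $z\in\{0,1\}^\ell$, put
$$M^j_{s,z}=\sum_w\mu(w)\big(1[f(s,w)=z]-2^{-\ell}\big)\Pi^j_{s,w}.$$
Expanding the squares and using (\ref{eq:pair}),
\begin{align*}
\E_s\sum_z\|M^j_{s,z}\|_F^2&=\sum_{w,w'}\mu(w)\mu(w')\,\E_sZ^j_s(w,w')\\
&\le N^2(\gamma_e+2^{-n})\le2N^2\gamma_e .
\end{align*}
By the Cauchy--Schwarz inequality,
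\begin{equation}\label{eq:M}
\E_s\sum_z\|M^j_{s,z}\|\le N\sqrt{2^{\ell+1}\gamma_e}.
\end{equation}

Now fix $s$ as well, and include it in the view. Let $\Lambda$ be Oscar's operation on the tag, with $s'$ and his final state placed in ${\cal O}$. Let $\Lambda_=$ be the part of it in which $s'=s$. Let $\Gamma$ and $\Gamma_=$ be the corresponding maps of Lemma \ref{le:choi}. The projections are real. So under key $w$, the accepting and rejecting parts of the view are
$$\tfrac1r\Gamma_=(\Pi^2_{s,w})\quad\mbox{and}\quad\tfrac1r\big(\Gamma(\Pi^1_{s,w})-\Gamma_=(\Pi^2_{s,w})\big).$$
Both $\Tr\Lambda(I)$ and $\Tr\Lambda_=(I)$ are at most $N=qr$. By linearity and Lemma \ref{le:choi}, the distance from a uniform independent string is at most
$$\frac q2\sum_z\big(\|M^1_{s,z}\|+2\|M^2_{s,z}\|\big).$$
Average over $s$ using (\ref{eq:M}), and then over $e$ using the concavity of the square root. The result is at most $3qN2^{(\ell-k)/2}$. Since $qN=O(n/\epsilon^4)$, this is at most $\epsilon'$ when $c'$ is large enough. \qd

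\section{Conclusion}
We showed that the min-entropy needed for one-message authentication with quantum tags is $2\log(1/\epsilon)+\Theta(1)$ at most and $2\log(1/\epsilon)$ at least, for every message length and every key length. The classical dependence on these lengths comes from a shortage of profiles, and mixed tags of logarithmic length supply enough of them. We also gave an explicit scheme for uniform keys and a one-message protocol for privacy amplification at every entropy rate. We have not obtained an explicit scheme for weak keys, or one whose running time is polynomial in $\log(1/\epsilon)$. The factor of two between our bounds on the tag length for long messages also remains open.

\end{document}
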